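\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem{con}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
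\numberwithin{equation}{section}

\title[Out-of-Time-Order Correlators on Hyperbolic Surfaces]
{Out-of-Time-Order Correlators on Hyperbolic Surfaces and the Ruelle--Pollicott Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The out-of-time-order correlator is a standard measure of scrambling in a quantum system. Garc\'ia-Mata, Saraceno, Jalabert, Roncaglia and Wisniacki \textit{(Physical Review Letters, 2018)} predicted, with numerical evidence, that in a chaotic system it decays after the Ehrenfest time at twice the rate given by the leading Ruelle--Pollicott resonance.

We prove this law for the wave group of every closed hyperbolic surface. We find the high frequency asymptotics of the correlator, with a power saving, through the Ehrenfest time and almost up to twice that time. The main term is an explicit transform of two horocycle correlation functions. For multiplication operators we expand it to all orders. Besides the doubled resonances, which may carry polynomial prefactors, the expansion contains a second family of exponents, the odd multiples of the Lyapunov exponent.
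\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed, connected, oriented surface of curvature $-1$, with Laplacian $\Delta\ge0$. A bounded operator $A$ on $L^2(M)$ evolves under the wave group by
\[
A(t)=e^{it\sqrt\Delta}\,A\,e^{-it\sqrt\Delta}.
\]
Fix $0\le\chi\in C_c^\infty((1/2,2))$ with $\int\chi(E)E\,dE=1$. For small $h>0$, the average of $A$ over the eigenfunctions of frequency about $1/h$ is
\[
\omega_h(A)=\frac{\tr\big(\chi(h\sqrt\Delta)A\big)}{\tr\chi(h\sqrt\Delta)}.
\]
Regard two real functions $f,g\in C^\infty(M)$ of mean zero as multiplication operators. Their \emph{out-of-time-order correlator} is
\[
O_h(t)=\omega_h\big(f(t)\,g\,f(t)\,g\big).
\]
Egorov's theorem and the mixing of the geodesic flow give
\[
\lim_{t\to\infty}\lim_{h\to0}O_h(t)=\|f\|^2\|g\|^2,
\]
where the norms are those of $L^2$ for the normalised area.

With the limits in this order, the four factors commute. Larkin and Ovchinnikov \cite{LO} observed that classical instability makes the commutator $[f(t),g]$ grow, in our case like $he^t$. The classical description should therefore end at the \emph{Ehrenfest time}
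\[
T_h=\log(1/h).
\]
The correlator has been studied intensively since its appearance in the physics of black holes \cite{SS,MSS}; a survey can be found in \cite{GJW}. It is expected to fall to zero after the Ehrenfest time, and this is what is meant by scrambling.

\begin{question}\label{que:profile}
Does $O_h(T_h+u)$ converge as $h\to0$? If so, what is the limit, and does it tend to zero as $u\to\infty$?
\end{question}

Theorem~\ref{thm:main} answers this question, for all pseudodifferential observables.

\bigskip

A finer problem is to find the rate of decay. Classical correlations decay at rates given by the Ruelle--Pollicott resonances. Write each positive eigenvalue of $\Delta$ as
\[
\lambda=\nu(1-\nu),\qquad \nu=\nu_\lambda\in(0,\tfrac12]\cup\big(\tfrac12+i\R_{>0}\big).
\]
Away from $0$ and the set $-1-\frac12\Z_{\ge0}$, the resonances of the geodesic flow are the numbers $-\nu-m$ and $-(1-\nu)-m$ with $m\in\Z_{\ge0}$; see \cite{DFG}. The classical rate of mixing is thus
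\[
\gamma=\min_{\lambda>0}\Real\nu_\lambda\in(0,\tfrac12].
\]
Garc\'ia-Mata, Saraceno, Jalabert, Roncaglia and Wisniacki \cite{GSJRW} studied chaotic quantum maps. They found numerically that after the Ehrenfest time the correlator decays like $|\alpha_1|^{2t}$, where $\alpha_1$ is the leading non-trivial resonance, although classical correlations decay like $|\alpha_1|^{t}$. For the geodesic flow on $M$, we formulate their prediction as follows.

\begin{con}[The Ruelle--Pollicott law]\label{con:RP}
For generic $f$ and $g$,
\begin{equation}\label{eq:RP}
\limsup_{u\to\infty}\frac1u\log\Big|\lim_{h\to0}O_h(T_h+u)\Big|=-2\gamma .
\end{equation}
\end{con}

We prove this in Corollary~\ref{cor:RP}, which also gives the exponent for every non-generic pair.

\bigskip

The closest earlier results on these questions are not rigorous. Shenker and Stanford \cite{SS} expressed the correlator of a holographic theory as an eikonal, or shock wave, integral, and related its decay to quasinormal frequencies. Rammensee, Urbina and Richter \cite{RUR} explained the saturation of the commutator by semiclassical sums over trajectories with a close encounter. Our limiting profile is a formula of the same type. Higher order correlators of quantum maps, and their relation to resonances and to freeness, are investigated in \cite{GGW}.

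On the rigorous side, Cotler and Hern\'andez \cite{CH} treat the growth of the commutator using Egorov's theorem, Han \cite{Han} studies Egorov's theorem at the Ehrenfest scale on hyperbolic surfaces, and Cipolloni, Erd\H os and Henheik \cite{CEH} compute the correlator when the Hamiltonian is a random Wigner matrix. We know of no published proof of the Ruelle--Pollicott law for any semiclassical system.

Our analytic starting point is the calculus of Dyatlov and Zahl \cite{DZ} and Dyatlov and Jin \cite{DJ}. For $t\le(2-\e)T_h$, it shows that each of $f(t/2)$ and $g(-t/2)$ is pseudodifferential. However, the two operators lie in different calculi, and once $t>T_h$ their product lies in neither. We construct one local model in which both are explicit. In that model, the average over the energy reduces the trace to an integral along a stable and an unstable horocycle, against a kernel of only logarithmic total mass. Equidistribution of horocycles then evaluates this integral.

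\begin{rem}
Hyperbolicity alone does not force any decay. For a linear automorphism of the torus the correlator does not relax, as is noted in \cite{GSJRW}. Appendix~\ref{app} compares the two situations.
\end{rem}

\begin{rem}
We treat only constant curvature and correlators with at most four factors. We prove decay up to time $(2-\e)T_h$. The sharp rate is visible above our error term in a shorter range $T_h\le t\le(1+\delta)T_h$.
\end{rem}

\subsection*{Structure of the Paper}
The main theorem is stated in Section~\ref{sec:main}, and Section~\ref{sec:corgen} gives a consequence for arbitrary observables. Section~\ref{sec:refine} computes the limiting profile for multiplication operators, and Section~\ref{sec:corspec} deduces Conjecture~\ref{con:RP}.

Section~\ref{sec:notation} contains the notation and the results that we quote. The local model is built in Section~\ref{sec:model}. Section~\ref{sec:trace} turns the trace into an integral over horocycles, which is evaluated in Section~\ref{sec:equi}. The proofs of the theorems are completed in Section~\ref{sec:final}.

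\section{Main Result}\label{sec:main}

\subsection{Definitions}
We identify the unit cotangent bundle of $M$ with $X=\Gamma\backslash\mathrm{PSL}_2(\R)$. Let $\mu$ be the invariant probability measure on $X$, and write $\av a=\int a\,d\mu$. The geodesic flow and the stable and unstable horocycle flows are the right translations by
\[
d_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
n_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
\bar n_s=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]

\begin{defn}
An \emph{observable} is a classical pseudodifferential operator of order zero on $M$, independent of $h$. We regard its principal symbol as an element of $C^\infty(X)$.
\end{defn}

Throughout, $A_1,A_2,B_1,B_2$ are observables with principal symbols $a_1,a_2,b_1,b_2$.

\subsection{The Limiting Objects}
Assume that $\av{a_2}=\av{b_1}=0$.

\subsubsection{The Horocycle Correlations}
The observables enter the answer only through
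\[
C_a(\sigma)=\int_Xa_1(p)\,a_2(p\bar n_\sigma)\,d\mu(p),\qquad
C_b(\sigma)=\int_Xb_2(p)\,b_1(pn_\sigma)\,d\mu(p).
\]

\subsubsection{The Kernel}
The frequency window enters through the Schwartz function
\[
k(u)=\frac1\pi\int_0^\infty\chi(E)E^2e^{2iEu}\,dE.
\]

\subsubsection{The Profile}
For $\kappa>0$, put
\begin{equation}\label{eq:profile}
\cE(\kappa)=\frac1\kappa\iint_{\R^2}k\Big(\frac{\sigma\sigma'}{\kappa}\Big)C_a(\sigma)\,C_b(\sigma')\,d\sigma\,d\sigma'.
\end{equation}

\subsection*{Main Theorem}

\begin{thm}\label{thm:main}
For every $\e\in(0,1)$ there is $\delta=\delta(\e,M)\in(0,1/2)$ with the following property. If $\av{a_2}=\av{b_1}=0$, then
\begin{equation}\label{eq:main}
\omega_h\big(A_1(t)B_1A_2(t)B_2\big)=\cE(he^t)+O(h^\delta),
\end{equation}
uniformly for $\e T_h\le t\le(2-\e)T_h$. The integral \eqref{eq:profile} converges absolutely, $\cE$ is continuous, and $\cE(\kappa)=O(\kappa^{-c})$ as $\kappa\to\infty$ for some $c=c(M)>0$.
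\end{thm}

In particular, $O_h(T_h+u)\to\cE(e^u)$ for every $u\in\R$.

\section{Corollaries: General Case}\label{sec:corgen}

After the Ehrenfest time, the mixed moments of order four are those of freely independent random variables, for which see \cite{NS}.

\begin{cor}\label{cor:free}
For arbitrary observables and $T_h\le t\le(2-\e)T_h$,
\begin{align*}
\omega_h\big(A_1(t)B_1A_2(t)B_2\big)={}&\av{a_1a_2}\av{b_1}\av{b_2}+\av{a_1}\av{a_2}\av{b_1b_2}-\av{a_1}\av{a_2}\av{b_1}\av{b_2}\\
&+O\big(e^{-c(t-T_h)}+h^\delta\big).
\end{align*}
\end{cor}

\begin{proof}
The local Weyl law gives $\omega_h(A(t))=\omega_h(A)=\av a+O(h)$. If $A_1=B_2=I$ in Theorem~\ref{thm:main}, then $C_a=0$, so $\omega_h(B_1A_2(t))=O(h^\delta)$. Subtracting means and taking adjoints, we get $\omega_h(A(t)B)=\av a\av b+O(h^\delta)$ for all observables $A,B$. Now put $A_2^\circ=A_2-\av{a_2}$ and $B_1^\circ=B_1-\av{b_1}$, so that
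\[
A_1(t)B_1A_2(t)B_2=A_1(t)B_1^\circ A_2^\circ(t)B_2+\av{a_2}A_1(t)B_1^\circ B_2+\av{b_1}(A_1A_2)(t)B_2 .
\]
Apply Theorem~\ref{thm:main} to the first term, and the two-point estimate to the others.
\end{proof}

\section{Further Refinement}\label{sec:refine}

In this section and the next, $A_1=A_2=f$ and $B_1=B_2=g$, where $f,g\in C^\infty(M)$ are real, non-zero and of mean zero. Then $C_a$ and $C_b$ are real and even, so $\cE$ is real. Let $f_\lambda$ be the projection of $f$ to the $\lambda$-eigenspace, and set
\[
\gamma(f,g)=\min\{\Real\nu_\lambda:\ f_\lambda\ne0\text{ or }g_\lambda\ne0\}.
\]
Thus $\gamma(f,g)=\gamma$ unless both functions are orthogonal to the first non-trivial eigenspace. Define
\begin{gather*}
\tilde\chi(z)=\int_0^\infty\chi(E)E^{1+2z}\,dE,\qquad
H(z)=\frac{\Gamma(z)\Gamma(\frac12-z)}{\sqrt\pi\,\Gamma(1-z)^2}\,\tilde\chi(z),\\
Z_\lambda(z)=\frac{\Gamma(\nu_\lambda-z)\Gamma(1-\nu_\lambda-z)}{\Gamma(\nu_\lambda)\Gamma(1-\nu_\lambda)},\qquad
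Z_f(z)=\sum_\lambda\|f_\lambda\|^2Z_\lambda(z).
\end{gather*}
The poles of $Z_\lambda$ are the negatives of the resonances attached to $\lambda$. The poles of $H$ in $\Real z>0$ lie in $\frac12+\Z_{\ge0}$.

\begin{thm}\label{thm:refine}
For $0<c<\gamma(f,g)$ and $\kappa>0$,
\begin{equation}\label{eq:MB}
\cE(\kappa)=\frac1{2\pi i}\int_{\Real z=c}H(z)Z_f(z)Z_g(z)\Big(\frac\kappa4\Big)^{-2z}dz .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item For every integer $N\ge1$,
\[
\cE(\kappa)=-\sum_{\lambda,\lambda'}\|f_\lambda\|^2\|g_{\lambda'}\|^2
\Big(\sum_{0<\Real z_0<N}\Res_{z=z_0}H(z)Z_\lambda(z)Z_{\lambda'}(z)(\kappa/4)^{-2z}\Big)+O(\kappa^{-2N}),
\]
and the outer sum converges absolutely.
\item We have $\displaystyle\limsup_{\kappa\to\infty}\frac{\log|\cE(\kappa)|}{\log\kappa}=-2\gamma(f,g)$.
\item As $\kappa\to0$,
\[
\cE(\kappa)=\|f\|^2\|g\|^2-\tfrac1{32}\tilde\chi(-1)\|\nabla f\|^2\|\nabla g\|^2\kappa^2+O(\kappa^3).
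\]
\end{enumerate}
\end{thm}

\begin{rem}
Put $\kappa=e^u$. Each term in (1) is a polynomial in $u$ times either $e^{2\zeta u}$, where $\zeta$ is a resonance, or $e^{-(2m+1)u}$. Terms of the second kind do occur. For instance, if $M$ has no eigenvalue in $(0,\frac14]$, then $Z_f(\frac12)Z_g(\frac12)>0$ and the term $e^{-u}$ is present, although $-\frac12$ is not a resonance.
\end{rem}

\section{Corollaries: Special Case}\label{sec:corspec}

\subsection{The Ruelle--Pollicott Law}
Let $\delta=\delta(\frac12,M)$. For $0\le u\le\delta T_h$ and $t=T_h+u$, the error in \eqref{eq:main} is $O(e^{-u})$. Since $\gamma(f,g)\le\frac12$, Theorems~\ref{thm:main} and~\ref{thm:refine} give the following.

\begin{cor}\label{cor:RP}
Conjecture~\ref{con:RP} holds. For all $f,g$ as above, the left side of \eqref{eq:RP} equals $-2\gamma(f,g)$. Furthermore, for every $c<\gamma(f,g)$,
\[
|O_h(T_h+u)|\ll e^{-2cu}\qquad\text{uniformly for }0\le u\le\delta T_h.
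\]
\end{cor}

\subsection{Eigenfunctions as Observables}
The decay need not be purely exponential.

\begin{cor}\label{cor:eigen}
Let $f=g$ be an eigenfunction with $\|f\|=1$ and eigenvalue $\lambda=\nu(1-\nu)\ne\frac14$. Put
\[
c_\nu=\frac{\Gamma(\frac12-\nu)^3\,\tilde\chi(\nu)}{\pi^{3/2}\,\Gamma(\nu)\Gamma(1-\nu)^2}.
\]
Then, uniformly for $0\le u\le\delta T_h$,
\[
O_h(T_h+u)=\begin{cases}
2c_\nu\,u\,e^{-2\nu u}+O(e^{-2\nu u}),&\lambda<\frac14,\\[3pt]
4u\Real\big(c_\nu e^{-2\nu u}\big)+O(e^{-u}),&\lambda>\frac14.
\end{cases}
\]
\end{cor}

\begin{proof}
Use Theorem~\ref{thm:refine}(1) with $N=1$. There is at most a simple pole at $\frac12$, and at most double poles at $\nu$ and $1-\nu$. By the duplication formula, $(z-\nu)^2\,16^zH(z)Z_\lambda(z)^2\to c_\nu$ as $z\to\nu$. So the pole at $\nu$ contributes $(2c_\nu u+O(1))e^{-2\nu u}$. If $\lambda<\frac14$, the other poles contribute $O(e^{-2\nu u})$. If $\lambda>\frac14$, the pole at $1-\nu=\bar\nu$ gives the complex conjugate term, and the pole at $\frac12$ gives $O(e^{-u})$.
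\end{proof}

\subsection{The Scrambling Time}

\begin{cor}\label{cor:comm}
For $\e T_h\le t\le(2-\e)T_h$ and $\delta=\delta(\e,M)$,
\[
\omega_h\big([f(t),g]^*[f(t),g]\big)=2\|f\|^2\|g\|^2-2\cE(he^t)+O(h^\delta).
\]
In this range, the left side tends to $0$ if $t-T_h\to-\infty$, and to $2\|f\|^2\|g\|^2$ if $t-T_h\to+\infty$.
\end{cor}

\begin{proof}
The left side equals $\omega_h(f(t)g^2f(t))+\omega_h(gf(t)^2g)-2\Real O_h(t)$. Apply Theorem~\ref{thm:main} with $(A_1,B_1,A_2,B_2)$ equal to $(f,\,g^2-\|g\|^2,\,f,\,I)$ and to $(I,\,g,\,f^2-\|f\|^2,\,g)$. In both cases the profile vanishes, so each of the first two terms is $\|f\|^2\|g\|^2+O(h^\delta)$. The limits follow from Theorem~\ref{thm:refine}.
\end{proof}

\section{Notations}\label{sec:notation}

From now on we fix $\e\in(0,1)$, assume $\e T_h\le t\le(2-\e)T_h$, and put
\[
\rho=1-\e/2,\qquad\delta_0=\e/3,\qquad\kappa=he^t.
\]
Implied constants may depend on $M,\chi,\e$ and the observables, but not on $h$ or $t$. Operator errors are in operator norm unless stated otherwise. Since $\omega_h$ is invariant under the evolution, the left side of \eqref{eq:main} equals $\omega_h(W)$, where
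\[
W=A_1(t/2)\,B_1(-t/2)\,A_2(t/2)\,B_2(-t/2).
\]

\subsection{Classical Setup}
We write points of $T^*M\setminus0$ as pairs $(p,E)$, where $E>0$ is the length of the covector and $p\in X$ is its direction. The geodesic flow is $\varphi_t(p,E)=(pd_t,E)$. The symplectic volume is $V E\,dE\,d\mu(p)$, with $V=2\pi\operatorname{Area}(M)$. The weak stable foliation $L_s$ has leaves $\{(pn_sd_\tau,E)\}_{s,\tau\in\R}$, and the weak unstable foliation $L_u$ has leaves $\{(p\bar n_sd_\tau,E)\}_{s,\tau\in\R}$. We shall often use
\begin{equation}\label{eq:renorm}
\bar n_s\,d_{t/2}=d_{t/2}\,\bar n_{se^{t/2}},\qquad n_s\,d_{-t/2}=d_{-t/2}\,n_{se^{t/2}}.
\end{equation}

\begin{result}[Ratner \cite{Rat}, Burger \cite{Bur}]\label{res:dyn}
There is $\alpha=\alpha(M)\in(0,\frac12)$ such that, for $\Phi,\Psi\in C^\infty(X)$ with $\av\Phi=0$, and for $\tau\ge0$, $\sigma\in\R$ and $p\in X$,
\begin{align}
\Big|\int_X\Phi(qd_\tau)\Psi(q)\,d\mu(q)\Big|&\ll e^{-\alpha\tau}\|\Phi\|_{C^3}\|\Psi\|_{C^3},\label{eq:mix}\\
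\Big|\int_X\Phi(qn_\sigma)\Psi(q)\,d\mu(q)\Big|&\ll_{\Phi,\Psi}(1+|\sigma|)^{-\alpha},\label{eq:hmix}\\
\Big|\int_0^\sigma\Phi(pn_s)\,ds\Big|&\ll_\Phi(1+|\sigma|)^{1-\alpha}.\label{eq:burger}
\end{align}
The last two bounds also hold with $\bar n$ in place of $n$.
\end{result}

\subsection{Semiclassical Setup}
Let $\Op_h$ be a semiclassical quantization on $M$. On $\R^2$ the same symbol denotes the left quantization, for which $\Op_h(Fc)=F\Op_h(c)$ when $F$ depends only on the base variables. We call an $h$-independent, smooth, compactly supported symbol \emph{regular}.

\begin{result}[{\cite[Chapters 4, 11, 14]{Zw}}]\label{res:std}
If $c$ is regular, then $\Op_h(c)$ has trace norm $O(h^{-2})$ and trace $(2\pi h)^{-2}(\int c+O(h))$. For regular symbols, a change of quantization, and the formulas $\Op_h(c)\Op_h(c')=\Op_h(cc')$ and $\chi(h\sqrt\Delta)=\Op_h(\chi(E))$, produce errors of trace norm $O(h^{-1})$.

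Let $\varkappa$ be a local symplectomorphism from $T^*M$ to $T^*\R^2$. Near any point it can be \emph{quantized}: there is a uniformly bounded Fourier integral operator $\cT$ associated with $\varkappa$ such that $\cT^*\cT=I$ and $\cT\cT^*=I$ microlocally near that point and its image. For regular $c$ supported there, $\cT\Op_h(c)\cT^*=\Op_h(c\circ\varkappa^{-1})$ up to an error of trace norm $O(h^{-1})$.
\end{result}

For $L\in\{L_s,L_u\}$, let $S_L$ be the class of $h$-dependent symbols $c$, supported in a fixed compact subset of $T^*M\setminus0$, such that
\[
|Y_1\cdots Y_j\,Y'_1\cdots Y'_l\,c|\ll h^{-\rho l}
\]
whenever the vector fields $Y_i$ are tangent to $L$ and the vector fields $Y'_i$ are arbitrary.

\begin{result}[{\cite[\S3]{DZ}, \cite[\S2.3 and Appendix]{DJ}}]\label{res:calc}
There is a linear quantization $\Op_h^L$ of $S_L$ with the following properties. In (i) and (ii) the constants are controlled by finitely many seminorms of the symbols.
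\begin{enumerate}
\item[(i)] $\Op_h^L(c)=O(1)$ and $\Op_h^L(c)\Op_h^L(c')=\Op_h^L(cc')+O(h^{\delta_0})$. If $c$ is regular, then $\Op_h^L(c)=\Op_h(c)+O(h^{\delta_0})$.
\item[(ii)] Suppose that $\varkappa$ maps $L$ to the foliation of $T^*\R^2$ by cotangent fibres, and that $\cT$ quantizes $\varkappa$ near a fixed compact set containing the support of $c$. Then
\[
\cT\Op_h^L(c)\cT^*=\Op_h(c\circ\varkappa^{-1})+O(h^{\delta_0}).
\]
\item[(iii)] Let $c$ be regular and supported in $\{\frac14<E<4\}$, and let $C=\Op_h(c)$. Uniformly for $0\le\tau\le\rho T_h$,
\[
C(\tau)=\Op_h^{L_s}(c\circ\varphi_\tau)+O(h^{\delta_0}),\qquad
C(-\tau)=\Op_h^{L_u}(c\circ\varphi_{-\tau})+O(h^{\delta_0}).
\]
\end{enumerate}
\end{result}

The propagator used in \cite{DJ} agrees with ours on the spectral subspace $\frac14\le h\sqrt\Delta\le4$, so the difference does not affect (iii).

Let $A$ be an observable with symbol $a$, and let $\chi_1\in C_c^\infty((\frac14,4))$ equal one near $[\frac13,3]$. The operator $\chi_1(h\sqrt\Delta)$ commutes with the wave group, and its product with $A$, in either order, is $\Op_h(a\chi_1)+O(h)$. Hence, for a regular symbol $c$ supported in $\{\frac13<E<3\}$, parts (i) and (iii) give
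\begin{equation}\label{eq:egorov}
A(t/2)\Op_h(c)=\Op_h^{L_s}\big(c\cdot a\circ\varphi_{t/2}\big)+O(h^{\delta_0})=\Op_h(c)A(t/2)+O(h^{\delta_0}).
\end{equation}
The same holds with $-t/2$ and $L_u$ in place of $t/2$ and $L_s$.

\section{Construction of the Local Model}\label{sec:model}

The space of horocycles is the punctured plane modulo sign, and the Fourier transform of the plane exchanges the stable and unstable pictures. This is classical; see \cite{GGP}. We use a microlocal form of it.

Write $(v|w)$ for the matrix in $\mathrm{SL}_2(\R)$ with columns $v$ and $w$. Then
\[
(v|w)d_\tau=(e^{\tau/2}v\,|\,e^{-\tau/2}w),\quad (v|w)n_s=(v\,|\,w+sv),\quad (v|w)\bar n_s=(v+sw\,|\,w).
\]
Put $c_0=1/100$ and fix $p_0\in X$. Let $\Omega$ be an open neighbourhood of the identity on which $(v|w)\mapsto p_0(v|w)$ is injective, and on which all entries of $(v|w)-I$ are smaller than $c_0/4$ in absolute value. On $\cU=p_0\Omega\times(\frac13,3)$ define
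\[
\varkappa\big(p_0(v|w),E\big)=(v,\xi)\in T^*\R^2,\qquad \xi=2E\,(w_2,-w_1).
\]
The left invariant form $2\det(dv,w)$ equals one on the generator of $d_\tau$ and vanishes on those of $n_s$ and $\bar n_s$. It is therefore the contact form of $X$, and the canonical one-form of $T^*M$ is $2E\det(dv,w)=\xi\cdot dv$. So $\varkappa$ is a symplectomorphism onto its image. We have $\xi\cdot v=2E$, and we put
\[
x=\frac{v_2}{v_1},\qquad y=\frac{\xi_2}{\xi_1}=-\frac{w_1}{w_2}.
\]
The local leaves of $L_s$ are the level sets of $(x,E)$, and those of $L_u$ are the level sets of $(y,E)$.

Let $\cV\Subset\cU$ be an open set, small enough that some $\cT$ quantizes $\varkappa$ near its closure. Fix $\vartheta\in C_c^\infty((0,\infty))$ equal to one on $[\frac1{10},10]$. To functions $F,G\in C_c^\infty(\R)$ we attach the following operators on $L^2(\R^2)$:
\begin{itemize}
\item $\sF$ is multiplication by $\vartheta(v_1)F(v_2/v_1)$;
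\item $\sG$ is the semiclassical Fourier multiplier with symbol $\vartheta(\xi_1)G(\xi_2/\xi_1)$.
\end{itemize}

\begin{lem}\label{lem:model}
Suppose that $|F^{(l)}|,|G^{(l)}|\ll_l h^{-\rho l}$ for all $l$. For every regular $c$ supported in $\cV$,
\begin{align*}
\cT\Op_h^{L_s}\big(F(x)c\big)&=\sF\,\cT\Op_h(c)+O(h^{\delta_0}),\\
\cT\Op_h^{L_u}\big(G(y)c\big)&=\sG\,\cT\Op_h(c)+O(h^{\delta_0}).
\end{align*}
\end{lem}

\begin{proof}
Let $\cJ$ be the operator which restricts a function to $\{v_1>0\}$, changes variables unitarily to $(x,\theta)=(v_2/v_1,2\log v_1)$, and then takes the semiclassical Fourier transform in $\theta$. The momentum conjugate to $\theta$ is $\xi\cdot v/2=E$. Hence $\cT_s=\cJ\cT$ quantizes a symplectomorphism whose base coordinates are $(x,E)$, and which thus maps $L_s$ to the cotangent fibres. Since $F$ depends only on a base coordinate, Result~\ref{res:calc} gives
\[
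\cT_s\Op_h^{L_s}(Fc)\cT_s^*=F(x)\,\cT_s\Op_h(c)\cT_s^*+O(h^{\delta_0}).
\]
Multiply by $\cT_s$ on the right and by $\cJ^*$ on the left. The factor $\cT_s^*\cT_s$ is microlocally the identity near the support of $c$. The operators $\cJ^*\cJ$ and $\cJ^*F\cJ$ are multiplication by $1_{v_1>0}$ and by $1_{v_1>0}F(v_2/v_1)$. Since $\vartheta(v_1)=1$ near $\varkappa(\overline\cV)$, the first formula follows.

For the second, apply the same argument to $\cJ\mathcal F_h\cT$, where $\mathcal F_h$ is the unitary semiclassical Fourier transform on $\R^2$. As $\mathcal F_h$ quantizes $(v,\xi)\mapsto(\xi,-v)$, the base coordinates are now $(y,-E)$.
\end{proof}

We next separate the fast variable of an evolved symbol from the slow ones. Fix $\zeta\in C_c^\infty((-2c_0,2c_0))$ equal to one on $[-c_0,c_0]$. A matrix $(v|w)$ near the identity is determined by $(x,w)$, and also by $(y,v)$. For $j=1,2$ define
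\begin{align*}
\mathbf a_j(x,w)&=\zeta(x)\zeta(w_1)\zeta(w_2-1)\;a_j\big(p_0(v|w)d_{t/2}\big),\\
\mathbf b_j(y,v)&=\zeta(y)\zeta(v_1-1)\zeta(v_2)\;b_j\big(p_0(v|w)d_{-t/2}\big).
\end{align*}
On $\cU$ these functions equal $a_j\circ\varphi_{t/2}$ and $b_j\circ\varphi_{-t/2}$.

We can write $(v|w)=\bar n_xP(x,w)$ with $P$ smooth and upper triangular. All derivatives of $d_{-t/2}Pd_{t/2}$ are bounded for $t\ge0$. By \eqref{eq:renorm}, each $x$-derivative of $\mathbf a_j$ therefore costs a factor $e^{t/2}\le h^{-\rho}$, and $w$-derivatives cost nothing. The same holds for $\mathbf b_j$, because $(v|w)$ is $n_{-y}$ times a lower triangular matrix. Expanding in Fourier series on a square of side $2\pi$, we obtain
\begin{equation}\label{eq:fourier}
\mathbf a_j(x,w)=\sum_{m\in\Z^2}F_{j,m}(x)e^{im\cdot w},\qquad
\mathbf b_j(y,v)=\sum_{m\in\Z^2}G_{j,m}(y)e^{im\cdot v},
\end{equation}
where $|F_{j,m}^{(l)}|,|G_{j,m}^{(l)}|\ll_{l,N}h^{-\rho l}(1+|m|)^{-N}$ for all $l$ and $N$.

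\begin{lem}\label{lem:trace}
Let $\beta$ be a regular symbol supported in $\cU$, viewed as a function of $(v,\xi)$. Then
\begin{equation}\label{eq:osc}
\begin{split}
(2\pi h)^2\tr\big(W\Op_h(\beta)\big)=\frac1{(2\pi h)^2}\int & e^{-i(v'-v)\cdot(\xi'-\xi)/h}\,\beta(v,\xi)\,\vartheta(v_1')\vartheta(\xi_1')\\
&\times\mathcal A\;dv'\,d\xi'\,dv\,d\xi+O(h^{\delta_0}),
\end{split}
\end{equation}
where $x'=v_2'/v_1'$, $y'=\xi_2'/\xi_1'$ and
\[
\mathcal A=\mathbf a_1(x,w)\,\mathbf b_1(y',v)\,\mathbf a_2(x',w)\,\mathbf b_2(y,v).
\]
\end{lem}

\begin{proof}
Both sides are linear in $\beta$, so we may assume that $\beta$ is supported in a set $\cV$ as above. For regular $c$ supported in $\cV$, equations \eqref{eq:egorov} and \eqref{eq:fourier} and Lemma~\ref{lem:model} give
\begin{align*}
\cT A_j(t/2)\Op_h(c)&=\sum_m\sF_{j,m}\,\cT\Op_h(ce^{im\cdot w})+O(h^{\delta_0}),\\
\cT B_j(-t/2)\Op_h(c)&=\sum_m\sG_{j,m}\,\cT\Op_h(ce^{im\cdot v})+O(h^{\delta_0}).
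\end{align*}
Here and below the errors can be summed, since the seminorms of the exponentials grow polynomially in $m$ while the coefficients decay rapidly. By \eqref{eq:egorov}, quantizations of these regular symbols commute with each factor of $W$ up to $O(h^{\delta_0})$. We may thus apply the two formulas to the four factors in turn, from left to right, and get
\[
\cT W\Op_h(c)=\sum_{\mathbf m}\sF_{1,m_1}\sG_{1,m_2}\sF_{2,m_3}\sG_{2,m_4}\,\cT\Op_h(ce_{\mathbf m})+O(h^{\delta_0}),
\]
where $e_{\mathbf m}=e^{i(m_1+m_3)\cdot w+i(m_2+m_4)\cdot v}$. The same commutation shows that $W\Op_h(c)=\cT^*\cT W\Op_h(c)+O(h^{\delta_0})$.

Choose $c$ equal to one near the support of $\beta$. Multiply on the right by $\Op_h(\beta)$, which has trace norm $O(h^{-2})$, and take traces. By Result~\ref{res:std},
\[
\tr\big(W\Op_h(\beta)\big)=\sum_{\mathbf m}\tr\big(\sF_{1,m_1}\sG_{1,m_2}\sF_{2,m_3}\sG_{2,m_4}\mathsf R_{\mathbf m}\big)+O(h^{\delta_0-2}),
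\]
where $\mathsf R_{\mathbf m}$ is the right quantization of $\beta e_{\mathbf m}$ on $\R^2$. The kernel of $\sF_{1,m_1}\sG_{1,m_2}\sF_{2,m_3}$ at $(v,v')$ is
\[
\frac{\vartheta(v_1)F_{1,m_1}(x)\,\vartheta(v_1')F_{2,m_3}(x')}{(2\pi h)^2}\int e^{i(v-v')\cdot\xi'/h}\vartheta(\xi_1')G_{1,m_2}(y')\,d\xi',
\]
and the kernel of $\sG_{2,m_4}\mathsf R_{\mathbf m}$ at $(v',v)$ is
\[
\frac1{(2\pi h)^2}\int e^{i(v'-v)\cdot\xi/h}\vartheta(\xi_1)G_{2,m_4}(y)\,(\beta e_{\mathbf m})(v,\xi)\,d\xi .
\]
Integrate the product over $v$ and $v'$, and sum over $\mathbf m$ using \eqref{eq:fourier}. Since $\vartheta(v_1)=\vartheta(\xi_1)=1$ on the support of $\beta$, this gives \eqref{eq:osc}.
\end{proof}

\section{Trace Correspondence}\label{sec:trace}

We now rewrite \eqref{eq:osc} in terms of the horocycle flows. For $p\in X$, put $p_\pm=pd_{\pm t/2}$ and
\[
\Pi(p,\sigma,\sigma')=a_1(p_+)\,a_2(p_+\bar n_\sigma)\;b_2(p_-)\,b_1(p_-n_{\sigma'}).
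\]

\begin{prop}\label{prop:corr}
There is a smooth function $\Theta(p,s,s')$ on $X\times\R^2$, independent of $h$ and $t$, supported in $\{|s|,|s'|\le\frac1{10}\}$ and equal to one near $\{s=s'=0\}$, such that
\[
\omega_h(W)=\int_X\iint_{\R^2}K(p,\sigma,\sigma')\,\Pi(p,\sigma,\sigma')\,d\sigma\,d\sigma'\,d\mu(p)+O(h^{\delta_0}),
\]
where
\[
K=\frac{Q^3}\kappa\,k\Big(\frac{Q\sigma\sigma'}\kappa\Big)\,\Theta\big(p,e^{-t/2}\sigma,e^{-t/2}\sigma'\big),\qquad Q=\frac1{1-e^{-t}\sigma\sigma'}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:trace} to $\beta=\psi(p)\chi(E)$, where $\psi\in C_c^\infty(p_0\Omega)$.

\medskip
\noindent\textbf{Step 1: Horocycle coordinates.}
For fixed $p=p_0(v|w)$, replace $x',y'$ by the variables $s,s'$ defined by
\[
x'=\frac{v_2+sw_2}{v_1+sw_1},\qquad y'=-\frac{w_1+s'v_1}{w_2+s'v_2}.
\]
Then $(x',w)$ are the coordinates of $(v|w)\bar n_s$, and $(y',v)$ are those of $(v|w)n_{s'}$. By \eqref{eq:renorm},
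\[
\mathcal A=\zeta(x')\zeta(y')\,\Pi\big(p,e^{t/2}s,e^{t/2}s'\big).
\]
The factor $\zeta(x')\zeta(y')$ is supported in $|s|,|s'|\le\frac1{10}$ and equals one for small $s,s'$. Put $J=1+x'y'$ and $Q=(1-ss')^{-1}$. Since $\det(v+sw\,|\,w+s'v)=1-ss'$, we have
\[
J=\frac{1-ss'}{(v_1+sw_1)(w_2+s'v_2)}.
\]
Using this also with $s=0$ or $s'=0$, and differentiating $x'$ and $y'$, we find
\begin{equation}\label{eq:cross}
\frac{(1+xy')(1+x'y)}{(1+xy)\,J}=Q,\qquad \frac{dx'\,dy'}{J^2}=Q^2\,ds\,ds'.
\end{equation}

\medskip
\noindent\textbf{Step 2: The radial integrals.}
Write $v=r(1,x)$, $\xi=q(1,y)$, $v'=r'(1,x')$ and $\xi'=q'(1,y')$. Then $rq(1+xy)=2E$ and $dv'\,d\xi'=r'q'\,dr'\,dq'\,dx'\,dy'$. Put
\[
r_0=r(1+xy')/J,\qquad q_0=q(1+x'y)/J.
\]
By \eqref{eq:cross} we have $Jr_0q_0=2EQ$, and multiplying out gives
\[
(v'-v)\cdot(\xi'-\xi)=J(r'-r_0)(q'-q_0)-2E(Q-1).
\]
The amplitude $\mathcal A$ does not depend on $r'$ or $q'$, and $\vartheta=1$ near $r_0$ and $q_0$. The stationary phase expansion in $(r',q')$ therefore has only two terms:
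\[
\iint\vartheta(r')\vartheta(q')\,r'q'\,e^{-iJ(r'-r_0)(q'-q_0)/h}\,dr'\,dq'=\frac{2\pi h}{J^2}\,(2EQ-ih)+O(h^\infty).
\]

\medskip
\noindent\textbf{Step 3: The energy integral.}
We have $dv\,d\xi=VE\,dE\,d\mu(p)$ and $Q-1=Qss'$. So, up to $O(h^{\delta_0})$, the right side of \eqref{eq:osc} equals
\[
V\int_X\psi(p)\iint\Big(\int\frac{2EQ-ih}{2\pi h}\,e^{2iEQss'/h}\chi(E)E\,dE\Big)\mathcal A\,Q^2\,ds\,ds'\,d\mu(p).
\]
Here we used that $\mathcal A$ is independent of $E$. The term $2EQ$ gives the inner integral $h^{-1}Q\,k(Qss'/h)$. The term $-ih$ contributes
\[
\ll\iint_{|s|,|s'|\le1}(1+|ss'|/h)^{-2}\,ds\,ds'\ll hT_h .
\]
Now sum over a finite partition of unity $\{\psi\}$ of $X$, subordinate to sets of the form $p_0\Omega$, and let $\Theta$ be the sum of the functions $\psi(p)\zeta(x')\zeta(y')$. By Result~\ref{res:std}, the left sides of \eqref{eq:osc} add up to $V\omega_h(W)+O(h)$. The substitution $\sigma=e^{t/2}s$, $\sigma'=e^{t/2}s'$ finishes the proof.
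\end{proof}

\section{Equidistribution}\label{sec:equi}

Since $k$ is a Schwartz function and $|e^{-t}\sigma\sigma'|\le\frac1{100}$ on the support of $K$, we have
\begin{equation}\label{eq:Kbound}
|K|+|\sigma\partial_\sigma K|+|\sigma'\partial_{\sigma'}K|\ll\frac1\kappa\Big(1+\frac{|\sigma\sigma'|}\kappa\Big)^{-2}.
\end{equation}
Fix $\phi\in C_c^\infty((-2,2))$ with values in $[0,1]$ and equal to one on $[-1,1]$. For $R\ge1$, put $\phi_R(\sigma,\sigma')=\phi(\sigma/R)\phi(\sigma'/R)$ and
\[
\cE_R(\kappa)=\frac1\kappa\iint\phi_R(\sigma,\sigma')\,k\Big(\frac{\sigma\sigma'}\kappa\Big)C_a(\sigma)C_b(\sigma')\,d\sigma\,d\sigma' .
\]
We treat long and short horocycle segments separately. The bound for long segments is uniform in $\kappa$, and this is what allows $t$ to approach $2T_h$.

\begin{lem}[Long segments]\label{lem:long}
The integral \eqref{eq:profile} converges absolutely, and $\cE(\kappa)-\cE_R(\kappa)\ll R^{-\alpha}$ uniformly in $\kappa>0$. Moreover, uniformly in $p\in X$,
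\[
\iint(1-\phi_R)\,K\,\Pi\,d\sigma\,d\sigma'\ll R^{-\alpha}.
\]
\end{lem}

\begin{proof}
We have $\kappa^{-1}\int|k(\sigma\sigma'/\kappa)|\,d\sigma'\ll|\sigma|^{-1}$. By \eqref{eq:hmix}, the absolute contribution of $\{|\sigma|\ge R\}$ to \eqref{eq:profile} is $\ll\int_R^\infty\sigma^{-1-\alpha}d\sigma\ll R^{-\alpha}$. The region $\{|\sigma'|\ge R\}$ is symmetric. This proves the first two claims.

For the last one, put $\phi^S(\sigma)=\phi(\sigma/2S)-\phi(\sigma/S)$, which is supported in $S\le|\sigma|\le4S$. Then
\[
1-\phi_R(\sigma,\sigma')=\sum_{S=R,2R,4R,\dots}\Big(\phi^S(\sigma)+\phi(\sigma/R)\,\phi^S(\sigma')\Big).
\]
The only factor of $\Pi$ that depends on $\sigma$ is $a_2(p_+\bar n_\sigma)$, and $\av{a_2}=0$. Integration by parts, together with \eqref{eq:burger} and \eqref{eq:Kbound}, gives
\[
\int\phi^S(\sigma)\,K\,a_2(p_+\bar n_\sigma)\,d\sigma\ll\frac{S^{1-\alpha}}\kappa\Big(1+\frac{S|\sigma'|}\kappa\Big)^{-2}.
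\]
The integral of the right side over $\sigma'$ is $O(S^{-\alpha})$. For the terms containing $\phi^S(\sigma')$ we integrate first in $\sigma'$ and use $\av{b_1}=0$, with the same result. Now sum over $S$.
\end{proof}

\begin{lem}[Short segments]\label{lem:short}
If $1\le R\le e^{t/4}$ and $h$ is small, then
\[
\int_X\iint\phi_R\,K\,\Pi\,d\sigma\,d\sigma'\,d\mu=\cE_R(\kappa)+O\big(T_hR^{12}e^{-\alpha t}\big).
\]
\end{lem}

\begin{proof}
On the support of $\phi_R$, the factor $\Theta$ equals one and $Q=1+O(R^2e^{-t})$. So $K$ does not depend on $p$ there, and
\[
K=\frac1\kappa\,k\Big(\frac{\sigma\sigma'}\kappa\Big)+O\Big(\frac{R^2e^{-t}}\kappa\Big(1+\frac{|\sigma\sigma'|}\kappa\Big)^{-2}\Big).
\]
The adjoint actions of $\bar n_\sigma$ and $n_{\sigma'}$ have norm $O(R^2)$. Hence the functions $q\mapsto a_1(q)a_2(q\bar n_\sigma)$ and $q\mapsto b_2(q)b_1(qn_{\sigma'})$ have $C^3$ norm $O(R^6)$. As $p_+=p_-d_t$, the estimate \eqref{eq:mix} yields
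\[
\int_X\Pi(p,\sigma,\sigma')\,d\mu(p)=C_a(\sigma)C_b(\sigma')+O(R^{12}e^{-\alpha t}).
\]
It remains to integrate the two errors, using
\[
\iint_{|\sigma|,|\sigma'|\le2R}\frac1\kappa\Big(1+\frac{|\sigma\sigma'|}\kappa\Big)^{-2}d\sigma\,d\sigma'\ll\log\Big(2+\frac{R^2}\kappa\Big)\ll T_h.\qedhere
\]
\end{proof}

\section{Final Proofs}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\alpha\e/20$ and $R=h^{-\eta}$. Since $t\ge\e T_h$, we have $R\le e^{t/4}$ and $R^{12}e^{-\alpha t}\le h^{8\eta}$. Proposition~\ref{prop:corr} and Lemmas~\ref{lem:long} and~\ref{lem:short} give
\[
\omega_h(W)=\cE(\kappa)+O\big(h^{\delta_0}+h^{\alpha\eta}+T_hh^{8\eta}\big).
\]
This is \eqref{eq:main} with $\delta=\alpha\eta$. By Lemma~\ref{lem:long}, $\cE$ is a uniform limit of the continuous functions $\cE_R$. Finally, $\cE_R(\kappa)\ll R^2/\kappa$, so the choice $R=\kappa^{1/4}$ gives $\cE(\kappa)\ll\kappa^{-\alpha/4}$ for $\kappa\ge1$.
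\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Write $\gamma_*=\gamma(f,g)$.

\medskip
\noindent\textbf{Step 1: The Mellin transform.}
The endpoints of a horocycle segment of length $|\sigma|$ are at distance $\ell$, where $\cosh\ell=1+\sigma^2/2$. The mean over circles of radius $\ell$ acts on the $\lambda$-eigenspace by the scalar
\[
\Xi_\lambda(\sigma)=P_{-\nu}(\cosh\ell)={}_2F_1\big(\nu,1-\nu;1;-\sigma^2/4\big).
\]
Hence $C_a=\sum_\lambda\|f_\lambda\|^2\Xi_\lambda$ and $C_b=\sum_\lambda\|g_\lambda\|^2\Xi_\lambda$.

Laplace's integral for $P_{-\nu}$ shows that $|\Xi_\lambda|\le\Xi_{1/4}$ for $\lambda\ge\frac14$, and there are finitely many smaller eigenvalues. So for each $c<\gamma_*$ we have $\Xi_\lambda(\sigma)\ll(1+|\sigma|)^{-2c}$, uniformly over the eigenvalues that occur. For $0<\Real z<\gamma_*$, the Mellin transform of the hypergeometric function \cite[\S15.14]{NIST} now gives
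\begin{equation}\label{eq:MC}
\int_0^\infty C_a(\sigma)\sigma^{2z-1}d\sigma=\frac{4^z}2\,\frac{\Gamma(z)}{\Gamma(1-z)}\,Z_f(z),
\end{equation}
and likewise for $C_b$.

Since $C_a$ and $C_b$ are even, we may restrict \eqref{eq:profile} to $\sigma,\sigma'>0$ if we replace $k$ by
\[
k_+(u)=2k(u)+2k(-u)=\frac4\pi\int\chi(E)E^2\cos(2Eu)\,dE.
\]
For $0<\Real z<\frac12$, the improper integral
\[
\int_0^\infty\cos(2Eu)u^{-2z}du=\Gamma(1-2z)\sin(\pi z)(2E)^{2z-1}
\]
converges uniformly for $E$ in the support of $\chi$. By the reflection and duplication formulas,
\begin{equation}\label{eq:Mk}
\int_0^\infty k_+(u)u^{-2z}du=\frac2\pi\,4^z\,\Gamma(1-2z)\sin(\pi z)\,\tilde\chi(z)=\frac{2\,\Gamma(\frac12-z)}{\sqrt\pi\,\Gamma(z)}\,\tilde\chi(z).
\end{equation}
The integrals \eqref{eq:MC} and \eqref{eq:Mk} converge absolutely. By Fubini's theorem and the substitution $\kappa=\sigma\sigma'/u$, the Mellin transform of $\cE$ is the product of \eqref{eq:Mk} and the two integrals \eqref{eq:MC}. Thus
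\begin{equation}\label{eq:ME}
\int_0^\infty\cE(\kappa)\kappa^{2z-1}d\kappa=\frac{16^z}2\,H(z)Z_f(z)Z_g(z),\qquad0<\Real z<\gamma_* .
\end{equation}

\medskip
\noindent\textbf{Step 2: Inversion and residues.}
The function $\tilde\chi$ decays rapidly in vertical strips, and by Stirling's formula so does $H$. Let $z=c+i\tau$ with $c\notin\frac12+\Z$ fixed, and let $\nu=\frac12+ir$. Stirling's formula gives
\[
|Z_\lambda(z)|\ll_c\big((1+|r-\tau|)(1+|r+\tau|)\big)^{-c}\,e^{-\frac\pi2(|r-\tau|+|r+\tau|-2|r|)},
\]
and the exponential factor is at most one. Consider a line $\Real z=c$, where either $0<c<\gamma_*$ or $c$ is a positive integer. It contains no pole of the functions $Z_\lambda$ that occur, and they are uniformly bounded on it. Mellin inversion of \eqref{eq:ME} therefore gives \eqref{eq:MB}.

Expand $Z_fZ_g$ as a sum over pairs $(\lambda,\lambda')$, and in each term move the contour to $\Real z=N$. The new integrals add up to $O(\kappa^{-2N})$. For each pair, the sum of the residues is the difference of two integrals which, for fixed $\kappa$, are bounded uniformly in $(\lambda,\lambda')$. This proves (1).

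For (3), move the contour in \eqref{eq:MB} to $\Real z=-\frac32$. In the strip crossed, $Z_\lambda(z)$ grows at most polynomially in $\lambda$ and $z$, while $\|f_\lambda\|$ and $\|g_\lambda\|$ decay rapidly. We cross the poles of $H$ at $0$ and $-1$, whose residues are $1$ and $-\frac12\tilde\chi(-1)$. Since $Z_f(0)=\|f\|^2$ and $Z_f(-1)=\sum_\lambda\lambda\|f_\lambda\|^2=\|\nabla f\|^2$, we obtain (3).

\medskip
\noindent\textbf{Step 3: The exact exponent.}
By \eqref{eq:MB}, $\cE(\kappa)\ll\kappa^{-2c}$ for every $c\in(0,\gamma_*)$. Suppose that this bound held as $\kappa\to\infty$ for some $c>\gamma_*$. Then the left side of \eqref{eq:ME} would stay bounded as $z$ increases to $\gamma_*$ along the real axis.

For real $z\in(0,\gamma_*)$, however, $H(z)$ is positive, and so is every $Z_\lambda(z)$ that occurs. Indeed, for non-real $\nu$ we have $Z_\lambda(z)=|\Gamma(\nu-z)/\Gamma(\nu)|^2$. Each of these functions has a positive or infinite limit at $\gamma_*$. If $\gamma_*<\frac12$, then $\gamma_*=\nu_\lambda$ for an eigenvalue that occurs, so $Z_f$ or $Z_g$ tends to $+\infty$. If $\gamma_*=\frac12$, then $H$ tends to $+\infty$. In either case the right side of \eqref{eq:ME} is unbounded. This contradiction proves (2).
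\end{proof}

\appendix
\section{Comparison and Heuristic}\label{app}

This appendix is informal, and nothing above depends on it.

\subsection*{Comparison with Toral Automorphisms}
Write $C_a(\sigma)=\int e^{i\sigma\theta}dm_a(\theta)$ and $C_b(\sigma)=\int e^{i\sigma\theta'}dm_b(\theta')$, where $m_a$ and $m_b$ are spectral measures of the horocycle flows. Formally, \eqref{eq:profile} becomes
\[
\cE(\kappa)=\int\chi(E)E\iint e^{-i\kappa\theta\theta'/2E}\,dm_a(\theta)\,dm_b(\theta')\,dE.
\]
This has the shape of the eikonal integral of \cite{SS}. For a toral automorphism, the horocycle flows are replaced by linear flows, whose spectral measures are atomic. The inner integral is then almost periodic in $\kappa$ and does not decay. On a hyperbolic surface the horocycle flows are mixing, and it does.

\subsection*{Heuristic for the Factor Two}
A horocycle segment of length $\sigma$ joins points at distance about $2\log\sigma$. A resonance that contributes $e^{-\nu\tau}$ to geodesic correlations at time $\tau$ thus contributes $\sigma^{-2\nu}$ to $C_a$ and to $C_b$. The integral \eqref{eq:profile} is dominated by the region $|\sigma\sigma'|\approx\kappa$, where the product of the two contributions is $\kappa^{-2\nu}=e^{-2\nu(t-T_h)}$. There are about $\log\kappa=t-T_h$ dyadic ways to split $\kappa$ between $\sigma$ and $\sigma'$. This accounts for the linear prefactor in Corollary~\ref{cor:eigen}.

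\begin{thebibliography}{99}

\bibitem{Bur} M. Burger, \emph{Horocycle flow on geometrically finite surfaces}, Duke Math. J. \textbf{61} (1990), 779--803.

\bibitem{CEH} G. Cipolloni, L. Erd\H os and J. Henheik, \emph{Out-of-time-ordered correlators for Wigner matrices}, arXiv preprint (2024).

\bibitem{CH} J. Cotler and F. Hern\'andez, \emph{Quantum chaos and quantum optimal transport}, arXiv:2608.27350.

\bibitem{DFG} S. Dyatlov, F. Faure and C. Guillarmou, \emph{Power spectrum of the geodesic flow on hyperbolic manifolds}, Anal. PDE \textbf{8} (2015), 923--1000.

\bibitem{DJ} S. Dyatlov and L. Jin, \emph{Semiclassical measures on hyperbolic surfaces have full support}, Acta Math. \textbf{220} (2018), 297--339.

\bibitem{DZ} S. Dyatlov and J. Zahl, \emph{Spectral gaps, additive energy, and a fractal uncertainty principle}, Geom. Funct. Anal. \textbf{26} (2016), 1011--1094.

\bibitem{GJW} I. Garc\'ia-Mata, R. A. Jalabert and D. A. Wisniacki, \emph{Out-of-time-order correlators and quantum chaos}, arXiv:2209.07965.

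\bibitem{GSJRW} I. Garc\'ia-Mata, M. Saraceno, R. A. Jalabert, A. J. Roncaglia and D. A. Wisniacki, \emph{Chaos signatures in the short and long time behavior of the out-of-time ordered correlator}, Phys. Rev. Lett. \textbf{121} (2018), 210601.

\bibitem{GGP} I. M. Gelfand, M. I. Graev and I. I. Piatetski-Shapiro, \emph{Representation Theory and Automorphic Functions}, Saunders, 1969.

\bibitem{GGW} N. G\'omez Brucks, I. Garc\'ia-Mata and D. A. Wisniacki, \emph{Higher order OTOCs in chaotic quantum maps: Ruelle--Pollicott resonances and asymptotic freeness}, arXiv:2610.34615.

\bibitem{Han} X. Han, \emph{Schr\"odinger group along the horocycles and Egorov's theorem on compact hyperbolic surfaces}, arXiv:2611.04131.

\bibitem{LO} A. I. Larkin and Yu. N. Ovchinnikov, \emph{Quasiclassical method in the theory of superconductivity}, Sov. Phys. JETP \textbf{28} (1969), 1200--1205.

\bibitem{MSS} J. Maldacena, S. H. Shenker and D. Stanford, \emph{A bound on chaos}, J. High Energy Phys. \textbf{08} (2016), 106.

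\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{RUR} J. Rammensee, J. D. Urbina and K. Richter, \emph{Many-body quantum interference and the saturation of out-of-time-order correlators}, Phys. Rev. Lett. \textbf{121} (2018), 124101.

\bibitem{Rat} M. Ratner, \emph{The rate of mixing for geodesic and horocycle flows}, Ergodic Theory Dynam. Systems \textbf{7} (1987), 267--288.

\bibitem{SS} S. H. Shenker and D. Stanford, \emph{Stringy effects in scrambling}, J. High Energy Phys. \textbf{05} (2015), 132.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

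\end{document}
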